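\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\es}{\varepsilon_s}
\newcommand{\feq}{f_{NL}^{\rm equil}}
\newcommand{\fen}{f_{NL}^{\rm enfold}}

\begin{document}

\title{G-inflation with a small tensor-to-scalar ratio and small non-Gaussianity: the intermediate, logamediate and exponential models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G-inflation can bring the intermediate, logamediate and exponential expansion laws below the upper limit on the tensor-to-scalar ratio $r$, but in the known constructions the bispectrum then grows as an inverse power of $r$. We show that this growth can be removed, and at what cost. For a general Lagrangian $K(\phi,X)-G(\phi,X)\Box\phi$ at leading order in slow roll, a sound speed $c_s\le1$ implies $16\epsilon/r\le C_0(1+f_{NL}+g_{NL}^{1/4})$, with optimal exponents. We then give an explicit Lagrangian with $G\propto\ln X$ that has any prescribed slow-roll expansion as an exact, stable attractor and that can end in a canonical phase. Its superluminal version has $r\simeq32\epsilon c_s/(1+c_s^2)$, which can be arbitrarily small, while the tree-level bispectrum, including the mixing with gravity, stays of slow-roll size uniformly in $r$. Its version with $c_s=1$ attains the optimal scaling $f_{NL}\propto1/r$. All three laws then fit the measured spectral index, for example with $r\lesssim0.01$ and $f_{NL}\simeq0.04$.
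\end{abstract}

\maketitle

\section{Introduction}

Inflation explains the flatness and homogeneity of the universe and supplies the perturbations seen in the cosmic microwave background (CMB) \cite{infl}. Its models are tested mainly through the scalar index $n_s$, the tensor-to-scalar ratio $r$ and the non-Gaussianity (NG). Planck, ACT, SPT and BICEP/Keck together give $r<0.034$ at 95\% CL and $n_s=0.9682\pm0.0032$, which becomes $0.9728\pm0.0029$ when DESI is added \cite{Balk}. For the equilateral bispectrum Planck finds $\feq=-26\pm47$ \cite{PlanckNG}.

Three expansion laws are often used as test cases. They are the intermediate \cite{Barrow}, logamediate \cite{BN} and exponential (see \cite{HVO}) laws,
\be
a=\exp[At^f],\qquad a=\exp[B(\ln t)^\lambda],\qquad H=\alpha e^{-\beta t},
\label{laws}
\en
where $0<f<1$, $\lambda>1$ and $A,B,\alpha,\beta>0$. In the regime usually considered, $\epsilon=-\dot H/H^2$ is comparable to $1-n_s$. The canonical prediction $r=16\epsilon$ is then about ten times too large.

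G-inflation \cite{KYY,DPSV} adds a term $G(\phi,X)\Box\phi$ to the action and can lower the ratio $\rho\simeq r/16\epsilon$. Teimoori and Karami \cite{TK} used $G\propto X^n$ for the intermediate law. Herrera, Videla and Olivares \cite{HVO} took $G\propto\phi^\nu X^n$ and found that the three laws satisfy $r<0.07$ for $n>38$, $17$ and $7$, respectively. In these models $r\propto n^{-1/2}$ and $|f_{NL}|\propto n$, so that $|f_{NL}|\propto\rho^{-2}$. The first two laws also lack an end to inflation.

The mildest growth we know of in this class was found by Pirtskhalava, Santoni, Trincherini and Vernizzi \cite{PSTV}. They make the scalar gradient energy small by a cancellation, which gives $\rho\propto c_s^3$ and $|f_{NL}|\propto c_s^{-4}\propto\rho^{-4/3}$. A survey of the subluminal parameter space \cite{PST} concluded that, for $\epsilon\sim10^{-2}$, a limit $r<10^{-2}$ would leave only a narrow band around that model. Outside this class, $r$ can be lowered by a Gauss--Bonnet coupling \cite{GS}, or by adding a cuscuton \cite{ACG} as a second field \cite{Ito}.

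Here we keep Einstein gravity and one scalar field, allow general functions $K$ and $G$, and obtain three results.

(i) If $c_s\le1$, a small $\rho$ forces a large bispectrum or a large trispectrum. The bound is Eq.~(\ref{bound}), and its exponents are optimal.

(ii) If $c_s>1$ is allowed, the growth of NG can be avoided altogether. For every slow-roll expansion and every $0<\rho<1$ we give a Lagrangian with that expansion as an exact solution and with a bispectrum of slow-roll size, uniformly in $\rho$. In the decoupling limit all its higher tree-level correlators are also bounded uniformly in $\rho$.

(iii) The same family contains a model with $c_s=1$ and $|f_{NL}|\propto\rho^{-1}$, the optimal scaling in (i). Both models are free of ghost and gradient instabilities, are attractors, and admit a stable exit.

Section~\ref{gen} treats general G-inflation and derives the bound. Section~\ref{mod} constructs the models and computes their NG. Sections~\ref{int}, \ref{log} and \ref{exp} apply them to the laws (\ref{laws}), and Section~\ref{con} concludes. We set $c=\hbar=8\pi G_N=1$. All correlators are at tree level in the Bunch--Davies vacuum.

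\section{G-inflation}\label{gen}

\subsection{Background and spectra}

The action is
\be
S=\int d^4x\sqrt{-g}\left[\frac R2+K(\phi,X)-G(\phi,X)\Box\phi\right],\qquad X=-\frac12(\partial\phi)^2 .
\label{action}
\en
On a flat Friedmann background it gives
\begin{align}
3H^2+K+\dot\phi^2(G_\phi-K_X)-3HG_X\dot\phi^3&=0,\label{F1}\\
2\dot H+3H^2+K-\dot\phi^2(G_\phi+G_X\ddot\phi)&=0.\label{F2}
\end{align}
The curvature perturbation $\zeta$ has the quadratic Lagrangian
\be
L_2=a^3q_s\dot\zeta^2-a\es(\partial\zeta)^2,\qquad c_s^2=\es/q_s,
\label{L2}
\en
and stability requires $q_s,\es>0$. To leading order in slow roll \cite{DT},
\be
\es=\epsilon+\delta_{GX},\qquad \delta_{GX}=G_X\dot\phi X/H .
\label{eses}
\en
We assume $\epsilon>0$. A prime denotes $d/d\ln a$, and we write
\[
u=\frac1{c_s},\qquad \eta=\frac{\epsilon'}{\epsilon},\qquad \eta_s=\frac{\es'}{\es},\qquad \eta_c=\frac{c_s'}{c_s},\qquad \eta_q=\frac{q_s'}{q_s}=\eta_s-2\eta_c .
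\]

Let $H_s$ be the Hubble rate when $c_sk=aH$, and $H_t$ the rate when $k=aH$. The scalar and tensor spectra are $\PS=H_s^2/(8\pi^2\es c_s)$ and $2H_t^2/\pi^2$. Hence
\be
r=16\epsilon\rho\,\frac{H_t^2}{H_s^2},\qquad \rho\equiv\frac{\es c_s}{\epsilon},\qquad n_s=1-2\epsilon-\eta-\frac{\rho'}{\rho}.
\label{rns}
\en
The factor $H_t^2/H_s^2\simeq c_s^{2\epsilon}$ is unity at leading order \cite{BGP}, but we keep it in the numerical examples.

\subsection{Non-Gaussianity}

Define
\be
\xi=\frac{\delta_{GX}\,u^2}{\es},\qquad F=u^2-1-2\xi ,
\label{xiF}
\en
and the cubic operators
\be
O_1=a^3q_s\zeta\dot\zeta^2,\quad O_2=a\es\zeta(\partial\zeta)^2,\quad O_3=\frac{a^3q_s}{H}\dot\zeta^3,\quad O_4=\frac{a\es}{H}\dot\zeta(\partial\zeta)^2 .
\label{ops}
\en
At leading order the bispectrum of the theory (\ref{action}) is that of $L_3=EO_3+FO_4$, where $E$ depends on higher derivatives of $K$ and $G$. This is Eqs.~(56) and (61)--(63) of Ref.~\cite{DT}, or Eq.~(21) of Ref.~\cite{PSTV}.

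Let $\feq$ and $\fen$ be the values of the non-linear parameter at $k_1=k_2=k_3$ and at $k_1=2k_2=2k_3$. With unit coefficient, $O_1,\dots,O_4$ contribute \cite{DT}
\be
\frac{10}{27},\qquad\frac{85}{108},\qquad\frac5{81},\qquad-\frac{85}{324}
\label{weights}
\en
to $\feq$, while $O_3$ and $O_4$ contribute $1/32$ and $-1/32$ to $\fen$. Eliminating $E$,
\be
F=\frac{640\fen-324\feq}{65},\qquad |F|\le15f_{NL},
\label{Fobs}
\en
where $f_{NL}$ is the larger of $|\feq|$ and $|\fen|$.

The parameter $\xi$ is measured by the trispectrum. At leading order one may use the decoupling limit, in which the metric is de Sitter and a vertex with $m$ fields carries at most $m+1$ derivatives. The only cubic vertices with four derivatives are $-\delta_{GX}\,\partial^2\zeta(\partial\zeta)^2/(aH^2)$ and a multiple of $a\dot\zeta^2\partial^2\zeta$ \cite{DT,PSTV}. Rescale space so that the sound speed is one. At high frequency $(\partial\zeta)^2\partial^2\zeta$ equals $(\partial_\mu\zeta\partial^\mu\zeta+2\dot\zeta^2)\Box\zeta$, and $\dot\zeta^2\partial^2\zeta$ equals $\dot\zeta^2\Box\zeta$, up to total derivatives. The leading terms are therefore
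\[
L\propto\zeta\Box\zeta+H^{-2}\left(-\xi\,\partial_\mu\zeta\partial^\mu\zeta+\kappa\dot\zeta^2\right)\Box\zeta ,
\]
with a model-dependent constant $\kappa$.

The four-point amplitude grows at most as the sixth power of the energy, and only the exchange of two of these vertices reaches that order. Let $\omega_i$ be the incoming energies and $s_{ij}$ the Mandelstam variables. Summing over the three channels and using $s_{12}+s_{13}+s_{14}=0$, the amplitude is proportional to
\be
\sum_{\rm channels}s_{12}(\xi s_{12}+2\kappa\omega_1\omega_2)(\xi s_{12}+2\kappa\omega_3\omega_4)
=3\xi^2s_{12}s_{13}s_{14}+2\xi\kappa\sum_{\rm channels}s_{12}^2(\omega_1\omega_2+\omega_3\omega_4).
\label{amp}
\en
The last sum equals $s_{12}s_{13}s_{14}$ in the centre-of-mass frame. A boost normal to the scattering plane multiplies it by the square of the Lorentz factor. The two structures in Eq.~(\ref{amp}) are thus linearly independent.

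The leading pole of a tree-level de Sitter correlator at vanishing total energy has, as its coefficient, the high-energy flat-space amplitude times a fixed non-zero kinematic factor \cite{pole}. For Eq.~(\ref{amp}) the pole is of seventh order. Hence $\xi^2$ is a linear functional of the trispectrum divided by $\PS^3$.

There are finitely many cubic and quartic vertices, so the normalized trispectra of all these models lie in one finite-dimensional space of analytic functions. Let $g_{NL}$ be any norm on that space, for instance the maximum over a fixed closed ball of non-degenerate momentum configurations. A linear functional on a finite-dimensional space is bounded, so
\be
\xi^2\le C_1\,g_{NL},
\label{xiobs}
\en
where $C_1$ depends on the norm but not on $K$ or $G$.

\subsection{Consistency relation and the subluminal bound}

Equations (\ref{eses}) and (\ref{xiF}) give $\epsilon/\es=1-\xi/u^2$, and so
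\be
\frac1\rho=u-\frac\xi u=\frac12\left(u+\frac{1+F}{u}\right)=\frac{1+F+\xi}{\sqrt{1+F+2\xi}} .
\label{cons}
\en
For $\xi=0$ this is the relation $\rho=c_s$ of k-inflation. The models of Refs.~\cite{TK,HVO} have $u^2=3n/2$ and $\xi=u^2/4$, which gives
\be
\rho^2=\frac{32}{27n},\qquad \feq=\frac{275}{972}-\frac{865}{3888}\,n\simeq-\frac{0.26}{\rho^2}.
\label{mono}
\en

If $c_s\le1$, then $u\ge1$, and Eq.~(\ref{cons}) implies $2/\rho\le1+|F|+\sqrt{1+|F|+2|\xi|}$. With Eqs.~(\ref{Fobs}) and (\ref{xiobs}) we obtain
\be
\frac1\rho\le C_0\left(1+f_{NL}+g_{NL}^{1/4}\right)\qquad(c_s\le1),
\label{bound}
\en
where $C_0$ is the same for all $K$ and $G$. We show in Section~\ref{higher} that neither exponent can be lowered.

Equation (\ref{cons}) also shows how to escape the bound. A vanishing bispectrum requires $F=0$, that is,
\be
\rho=\frac{2c_s}{1+c_s^2},\qquad \xi=\frac{u^2-1}{2}.
\label{locus}
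\en
The trispectrum cannot vanish as well unless $\rho=1$. Each $\rho<1$ is reached at two reciprocal values of $c_s$. At the smaller one $\xi$ grows as $\rho^{-2}$, but at the larger one $|\xi|<1/2$ for every $\rho$.

On this second branch $\es\simeq2\epsilon u^2$ and $q_s\simeq2\epsilon u^4$ are small through cancellations, and they can fall below the terms of order $\epsilon^2$ neglected so far. An exact treatment is therefore needed.

\section{G-inflation with a logarithmic coupling}\label{mod}

\subsection{Exact background}

Let $H(t)>0$ be given, and choose two smooth positive functions $\es(t)$ and $c_s(t)$. In the spirit of the inverse method of Ref.~\cite{IS}, define $\Theta(t)>0$ by the quadrature
\be
\frac{d}{dt}\left(\frac a\Theta\right)=a(1+\es),
\label{Theta}
\en
and set
\[
w=H-\Theta,\qquad b=w/\Theta,\qquad \mu=-2\dot\Theta-6w\Theta,\qquad \Sigma=u^2\es\Theta^2 .
\]
Two equivalent forms of Eq.~(\ref{Theta}) are
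\be
\frac{d}{dt}\left(\frac{ab}{H}\right)=a(\es-\epsilon),\qquad \frac{\dot\Theta}{\Theta^2}=b-\es .
\label{beq}
\en
Replace $t$ by $\phi$ in these functions. For $X>0$ put $y=\sqrt{2X}$ and take
\begin{align}
G&=w\ln(2X),\nonumber\\
K&=-3\Theta^2+\mu y-\left[3w^2+2w_\phi(1-\ln y)\right]y^2+yQ,\label{model}\\
yQ&=\Sigma\left[u^2(y-1)^2+\frac{1-u^2}{10}\left(y^5-5y+4\right)\right].\nonumber
\end{align}
Without $Q$ this is an extended cuscuton \cite{ITK}, which has no propagating scalar. The term $Q$ restores that mode.

On $\phi=t$ we have $K=-3\Theta^2+\mu-3w^2-2\dot w$, $K_X=\mu-6w^2-2\dot w$, $G_X=2w$ and $G_\phi=0$. Equations (\ref{F1}) and (\ref{F2}) reduce to $(H-w)^2=\Theta^2$ and $\mu+2\dot\Theta+6w\Theta=0$, which hold by definition. The prescribed expansion is thus an exact solution.

We now take $0<\es<\epsilon$ and an initial value $-1<b\le0$. By Eqs.~(\ref{Theta}) and (\ref{beq}), $-1<b<0$ at all later times. Two choices of sound speed will be used:
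\be
c_s^2=1-\frac{2b}{\es}\quad\text{(superluminal model)},\qquad c_s=1\quad\text{(luminal model)}.
\label{two}
\en
By slow roll we mean that $\epsilon$, $|\eta|$ and $|\eta_s|$ are at most $\delta\ll1$, and that each further prime costs another factor of $\delta$. No lower bound is placed on $\sigma\equiv\es/\epsilon$.

Equation (\ref{beq}) reads $b'+(1+\epsilon)b=\es-\epsilon$. After a transient proportional to $H/a$, it gives $b=\es-\epsilon+O(\delta\epsilon)$ and $b'=O(\delta\epsilon)$. In the superluminal model $\es c_s^2=\es-2b$ is then of order $\epsilon$. It follows that $\eta_c$ and $\eta_q$ are $O(\delta)$ uniformly in $\sigma$, and that
\be
c_s^2=\frac{2-\sigma}{\sigma},\qquad \rho=\sqrt{\sigma(2-\sigma)}=\frac{2c_s}{1+c_s^2},
\label{rhos}
\en
with relative errors $O(\delta)$. In the luminal model $\rho=\sigma$. In both, $\rho$ is a free slowly varying function with values in $(0,1)$, so $r$ and $n_s$ can be chosen independently.

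\subsection{Perturbations and bispectrum}

Use the gauge $\phi=t$, with lapse $\NN=1/y$, spatial metric $h_{ij}$ and extrinsic curvature $\mathcal K_{ij}$. An integration by parts turns $-G\Box\phi$ into $2wy\mathcal K+2w_\phi y^2(1-\ln y)$. With $Y_{ij}=\NN\mathcal K_{ij}-wh_{ij}$ the action becomes
\be
S=\int dt\,d^3x\sqrt h\left[\frac{Y_{ij}Y^{ij}-Y^2}{2\NN}+\NN\left(\frac{{}^{(3)}R}{2}-3\Theta^2\right)+\mu+Q\right],
\label{ADM}
\en
where $Q=\Sigma[(\NN-1)^2-(2-u^2)(\NN-1)^3+\cdots]$. The tensor modes have their standard quadratic action.

For scalar modes take $h_{ij}=a^2e^{2\zeta}\delta_{ij}$ and the shift $\NN^i=\partial_i\psi$. Then $Y^i{}_j=(\Theta+\dot\zeta-z)\delta_{ij}-\psi_{ij}$, where $z=\partial\psi\cdot\partial\zeta$ and subscripts on $\psi$ and $\zeta$ denote spatial derivatives. The linearized constraints give
\be
\NN=1+\frac{\dot\zeta}{\Theta},\qquad \psi=-\frac{\zeta}{a^2\Theta}+\chi,\qquad \partial^2\chi=q_s\dot\zeta,\qquad q_s=\frac{\Sigma}{\Theta^2}.
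\en
These solutions suffice for the cubic action \cite{Mald}.

On substituting them, two groups of terms are total derivatives:
\[
a^3e^{3\zeta}(\mu-6\Theta^2\NN)=-2\partial_t(a^3\Theta e^{3\zeta}),\qquad e^{3\zeta}(3z+\partial^2\psi)=\partial_i(e^{3\zeta}\psi_i).
\]
The curvature term becomes $ae^\zeta(\partial\zeta)^2+(a/\Theta)\,\partial_t[e^\zeta(\partial\zeta)^2]$, which we integrate by parts using Eq.~(\ref{Theta}). What remains is
\be
L=a^3e^{3\zeta}\left\{Q+\frac1\NN\left[\frac{\psi_{ij}\psi_{ij}-(\partial^2\psi)^2}{2}-2z\,\partial^2\psi-3z^2\right]\right\}-a\es e^\zeta(\partial\zeta)^2 .
\label{Lfull}
\en
Its quadratic part is exactly Eq.~(\ref{L2}), with the chosen $\es$ and $c_s$. There is thus no ghost and no gradient instability. The linear field equation is $\partial_t(a^3\chi)=a\es\zeta$.

Below, $\doteq$ denotes equality up to total derivatives and the linear field equation, and spatial integration is understood. The discarded boundary terms either change only the phase of the wave function, or shift $\zeta$ by terms that contain $\dot\zeta$ or gradients and vanish outside the sound horizon.

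The form $T(g_1,g_2,g_3)=\int g_1(\partial_i\partial_jg_2\,\partial_i\partial_jg_3-\partial^2g_2\,\partial^2g_3)$ is totally symmetric and obeys
\[
T(g_1,g_2,g_2)=\int\left[\tfrac12\partial^2g_1(\partial g_2)^2+\partial g_1\cdot\partial g_2\,\partial^2g_2\right].
\]
The cubic terms of Eq.~(\ref{Lfull}) that contain $\psi$ are therefore
\[
a^3\left[-\tfrac12T(\zeta,\psi,\psi)+\partial^2\zeta(\partial\psi)^2-\frac{T(\dot\zeta,\psi,\psi)}{2\Theta}\right].
\]
Expand them in powers of $\chi$. Remove $\dot\zeta$ from $T$ by parts, using the field equation and Eq.~(\ref{beq}). The terms of order $\chi^0$, $\chi^1$ and $\chi^2$ give, respectively,
\begin{align*}
&\frac{3\es-4b}{6a\Theta^2}\,T(\zeta,\zeta,\zeta),\\
&\frac{aq_s}{\Theta}\dot\zeta(\partial\zeta)^2+\frac{a(2b-\es)}{\Theta}\,T(\zeta,\zeta,\chi)-\frac{\es}{2a\Theta^2}\,T(\zeta,\zeta,\zeta),\\
&\frac{a\es}{\Theta}\,T(\zeta,\zeta,\chi)-2a^3q_s\dot\zeta\,\partial\zeta\cdot\partial\chi+\frac{a^3(\es-4b)}{2}\,T(\zeta,\chi,\chi).
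\end{align*}
Here $T(\zeta,\zeta,\zeta)=\frac32\int\partial^2\zeta(\partial\zeta)^2$. Let
\[
O_5=\frac{a\es}{H^2}\dot\zeta^2\partial^2\zeta,\qquad O_6=\frac{\es c_s^2}{aH^2}\partial^2\zeta(\partial\zeta)^2,\qquad \xi=\frac{bu^2}{\es},\qquad\Gamma=(1+b)^2\xi .
\]
This $\xi$ agrees with Eq.~(\ref{xiF}) at leading order, because $\delta_{GX}=w/H$. Adding the cubic terms from $Q$ and from the gradient energy, we find
\begin{align}
L_3&\doteq3O_1-O_2-(1+b)(2-u^2)O_3+(1+b)u^2O_4-\Gamma O_6+L_\chi,\label{L3a}\\
L_\chi&=\frac{2ab}{\Theta}\,T(\zeta,\zeta,\chi)-2a^3q_s\dot\zeta\,\partial\zeta\cdot\partial\chi+\frac{a^3(\es-4b)}{2}\,T(\zeta,\chi,\chi).\nonumber
\end{align}

Three identities reduce this further. They are time-dependent versions of the operator redundancies of Ref.~\cite{red}:
\begin{align*}
3O_1-O_2&\doteq O_3-O_4+(\epsilon-\eta_q)O_1+(\epsilon+\eta_s)O_2,\\
\Gamma O_6&\doteq\left[2(1-\epsilon-\eta_c)\Gamma-\Gamma'\right]O_4+\Gamma O_5,\\
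\Gamma O_5&\doteq\tfrac13\left[2(3+\eta_q-\epsilon)\Gamma-\Gamma'\right]O_3 .
\end{align*}
The first is the time derivative of $\zeta[a^3q_s\dot\zeta^2+a\es(\partial\zeta)^2]/H$. The other two follow on replacing $a\es\partial^2\zeta$ by $\partial_t(a^3q_s\dot\zeta)$ and integrating by parts. Without any slow-roll approximation, the result is
\begin{align}
L_3&\doteq(\epsilon-\eta_q)O_1+(\epsilon+\eta_s)O_2+\mathcal E\,O_3+\mathcal F\,O_4+L_\chi,\label{L3}\\
\mathcal E&=1-(1+b)(2-u^2)-\tfrac23(3+\eta_q-\epsilon)\Gamma+\tfrac13\Gamma',\nonumber\\
\mathcal F&=(1+b)u^2-1-2(1-\epsilon-\eta_c)\Gamma+\Gamma'.\nonumber
\end{align}
As a check, $b=0$ and $u=1$ give the canonical cubic action of Ref.~\cite{Mald}.

Now measure lengths in units of the sound horizon. The contributions of $O_1,\dots,O_4$ to the normalized bispectrum are then independent of $u$. The three terms of $L_\chi$ become $u$-independent operators with coefficients of order $bu^2$, $q_s$ and $q_s(\es-4b)$. These are at most $O(\epsilon u^2)$. At zeroth order in $\delta$, both $\mathcal E$ and $\mathcal F$ equal $F=u^2-1-2\xi$.

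In the superluminal model, Eq.~(\ref{two}) makes $F$ vanish identically. Then
\begin{align*}
\mathcal E&=-b(2-u^2)-2b(2+b)\xi-\tfrac23(\eta_q-\epsilon)\Gamma+\tfrac13\Gamma',\\
\mathcal F&=bu^2-2b(2+b)\xi+2(\epsilon+\eta_c)\Gamma+\Gamma',
\end{align*}
with $|\xi|<1/2$ and $\Gamma'=2(1+b)b'\xi-(1+b)^2\eta_cu^2$. Every coefficient in Eq.~(\ref{L3}) is now bounded by a fixed multiple of $\delta$. The bispectrum is therefore $O(\delta)$ for every triangle shape, uniformly for $0<\rho<1$. This is our main result.

For $u\ll1$ we have $b\simeq-\epsilon$ and $\xi\simeq-1/2$. Hence $\mathcal E\simeq(\eta_q-\epsilon)/3$ and $\mathcal F\simeq-3\epsilon-\eta_c$, and Eq.~(\ref{weights}) gives
\be
\feq=\frac{85}{972}\left(22\epsilon+5\eta_s+11\eta_c\right)+O(\delta^2,u^2\delta).
\label{fS}
\en
In the squeezed limit only $O_1$ and $O_2$ contribute, with weights $5/24$ and $5/8$ \cite{DT}. Their sum is $\frac5{12}(2\epsilon+\eta_s+\eta_c)=\frac5{12}(1-n_s)$, as the single-field consistency condition requires.

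In the luminal model $F=-2\xi\simeq2(1/\rho-1)$. To leading order $\fen=0$ and
\be
\feq=-\frac{65}{162}\left(\frac1\rho-1\right).
\label{fL}
\en

\subsection{Higher correlators}\label{higher}

For the higher correlators we take the decoupling limit, $\delta\to0$ at fixed $u$, $\xi$ and $\PS$. The metric is $-d\bar t^{\,2}+e^{2H\bar t}d\mathbf x^2$, and the surface $\phi=t$ is the graph $\bar t=t+\zeta/H$. Put $\tilde a=ae^\zeta$ and $v^2=(\partial\zeta)^2/(H\tilde a)^2$. The geometry of the graph gives
\[
\sqrt h=\tilde a^3\sqrt{1-v^2},\qquad \NN=\frac{1+\dot\zeta/H}{\sqrt{1-v^2}},
\]
\[
\sqrt h\,\mathcal K=H\tilde a^3\left(3-\frac{v^2}{1-v^2}\right)+\frac{\tilde a\,\partial^2\zeta}{H}+\frac{\zeta_i\zeta_j\zeta_{ij}}{H^3\tilde a(1-v^2)} .
\]
The Lagrangian is $\sqrt h\,(2w\mathcal K+\mu+Q)-3\NN\sqrt h\,\Theta^2$, with $w=bH$ and $\mu=(2\es-8b)H^2$. By Eq.~(\ref{beq}), the last term becomes $2(b-\es)H^2\tilde a^3$ after an integration by parts. We obtain
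\begin{align}
\frac{L}{q_sH^2\tilde a^3}&=\frac{2\xi}{u^4}\,W+\frac{2}{u^2}\left(\sqrt{1-v^2}-1\right)+\sqrt{1-v^2}\,\frac Q\Sigma,\label{Ldec}\\
W&=4-4\sqrt{1-v^2}-v^2-\frac{v^2}{1-v^2}+\frac{\zeta_i\zeta_j\zeta_{ij}}{H^4\tilde a^4(1-v^2)} .\nonumber
\end{align}
Its cubic part reproduces the leading terms of Eq.~(\ref{L3a}), which checks both calculations.

The terms of order $v^2$ cancel in $W$, so every term of $W$ carries at least four gradients. Rescaling $\mathbf x\to c_s\mathbf x$ multiplies each gradient by $u$ and removes all negative powers of $u$ from Eq.~(\ref{Ldec}). The overall factor of the action becomes $q_sc_s^3=H^2/(8\pi^2\PS)$. The quadratic action is then independent of $u$, and each vertex is a polynomial in $u^2$ and $\xi$.

It follows that every connected tree-level $m$-point function is $\PS^{m-1}$ times a polynomial in $u^2$ and $\xi$. In the superluminal model $0<u<1$ and $|\xi|<1/2$. All these correlators are therefore bounded uniformly in $\rho$.

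The same formula shows that the bound (\ref{bound}) is optimal. In the luminal model the vertices are linear in $\xi=1-1/\rho$, so $f_{NL}=O(\rho^{-1})$ and $g_{NL}^{1/4}=O(\rho^{-1/2})$. The exponent of $f_{NL}$ therefore cannot be lowered.

Next choose $c_s\ll1$ and $\es=2\epsilon/(1+c_s^2)$ in Eq.~(\ref{model}). This is the subluminal branch of Eq.~(\ref{locus}), on which $f_{NL}=0$ at leading order. Its cubic vertices are $O(u^2)$ and its quartic vertices are $O(u^4)$, so $g_{NL}=O(\rho^{-4})$. The exponent of $g_{NL}$ cannot be lowered either.

\subsection{Attractor and exit}\label{exit}

Consider any homogeneous solution of either model. Let $y$ be its field velocity, $\mathcal H$ its Hubble rate, and $\theta=\mathcal H-wy>0$. Varying the lapse and the scale factor in Eq.~(\ref{ADM}) gives
\be
3(\theta^2-\Theta^2)=\Sigma\,U(y),\qquad \frac{d(\theta-\Theta)}{d\phi}=-3w(\theta-\Theta)-\frac\Sigma2Z(y),
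\label{hom}
\en
where
\[
U=u^2(y^2-1)+\tfrac25(1-u^2)(y^5-1),\qquad Z=2u^2(y-1)+\tfrac12(1-u^2)(y^4-1).
\]
For $u\le1$ both functions increase with $y$ and vanish at $y=1$. They also satisfy $dU=y\,dZ$, so $Z/U\ge1/\max(1,y)$.

In the region $-2/5<U<3$ we have $0<y<2$ and $\theta=\Theta[1+O(q_s)]$. There Eq.~(\ref{hom}) gives
\[
\frac{d\ln|U|}{d\phi}=-3\theta\,\frac ZU+O(\delta H)\le-\frac32H+O(\delta H).
\]
During slow roll the region is thus invariant, and $y\to1$ exponentially. It contains all initial velocities $0.8\le y\le1.5$, however small $\rho$ is.

To end inflation, let $\vartheta(t)$ decrease smoothly from $1$ to $0$ over any chosen interval. Keep $H(t)$ and replace $b$ by $\vartheta b$. By Eq.~(\ref{beq}), $\es$ is replaced by
\[
(1-\vartheta)\epsilon+\vartheta\es+\frac{\dot\vartheta\,b}{H}\ \ge\ \es>0 .
\]
Define $c_s$ again by Eq.~(\ref{two}). It does not exceed its unmodified value, and $q_s$ stays positive. The transition is therefore stable, and modes far outside the sound horizon remain frozen.

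Once $\vartheta=0$ we have $w=0$, $\es=\epsilon$ and $u=1$, and Eq.~(\ref{model}) becomes
\[
G=0,\qquad K=2\epsilon H^2X-(3-\epsilon)H^2 .
\]
This is a canonical field $\varphi=\int\sqrt{2\epsilon}\,H\,d\phi$ with potential $V=(3-\epsilon)H^2$. After $3H^2$ has fallen below the value of $V$ at the start of this phase, the field cannot return to the non-canonical region. The potential can then be continued smoothly to a quadratic minimum with $V=0$, and inflation ends in ordinary oscillations.

\section{Intermediate G-inflation}\label{int}

For $a=\exp[At^f]$ put $x=At^f$. Then $H=fx/t$, $\epsilon=(1-f)/(fx)$ and $\eta=-1/x$. If $N$ counts the $e$-folds since $\epsilon=1$, as in Ref.~\cite{HVO}, then $fx=1+f(N-1)$. For constant $\sigma$, Eq.~(\ref{beq}) is solved by
\be
b=-(1-\sigma)\,{}_1F_1\!\left(1;\tfrac1f;-x\right)=-(1-\sigma)\,\frac{1-f}{f}\int_0^1e^{-xp}(1-p)^{1/f-2}\,dp .
\en
This lies in $(-1,0)$ for all $t>0$ and fixes the Lagrangian (\ref{model}) in closed form. For $\sigma\ll1$ the superluminal model predicts
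\be
n_s=1-\frac{2-3f}{1+f(N-1)},\qquad r=\frac{32\epsilon}{c_s}\,\frac{H_t^2}{H_s^2},\qquad \feq=\frac{85}{972}\,\frac{22-27f}{1+f(N-1)} .
\en
The bispectrum no longer depends on $r$.

Take $f=0.4$ and $N=60$ at sound-horizon crossing, the values used in Ref.~\cite{HVO}. Then $\epsilon=0.0244$ and $n_s=0.967$. For $\sigma=2\times10^{-4}$ we have $c_s\simeq100$ and $H_t^2/H_s^2\simeq1.27$, so that
\[
r\simeq0.010,\qquad \feq\simeq0.04 .
\]
The amplitude $\PS=2.1\times10^{-9}$ fixes $A\simeq0.16$. The exit of Section~\ref{exit} is placed the required number of $e$-folds later.

At the same $r$, the luminal model has $1/\rho\simeq39$ and $\feq\simeq-15$. The monomial coupling of Eq.~(\ref{mono}) needs $n\simeq1.2\times10^3$ and gives $\feq\simeq-280$.

For a rough comparison with Planck, identify $\feq$ with the template amplitude and impose the $2\sigma$ limit $\feq>-120$. The monomial coupling is then confined to $r\gtrsim0.016$, and the luminal model to $r\gtrsim1.3\times10^{-3}$. The bispectrum sets no lower limit on $r$ in the superluminal model.

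\section{Logamediate G-inflation}\label{log}

For $a=\exp[B(\ln t)^\lambda]$ put $\tau=\ln t$ and $x=B\tau^\lambda$. Then
\be
H=\frac{\lambda x}{\tau}\,e^{-\tau},\qquad \epsilon=\frac{\tau-\lambda+1}{\lambda x},\qquad \eta=\frac{\tau}{\lambda x(\tau-\lambda+1)}-\frac1x .
\en
We keep the terms in $\lambda-1$, which Ref.~\cite{HVO} neglects, because $\lambda$ and $\tau$ are comparable. For constant $\sigma$, starting at $\ln t_1=\lambda$,
\be
b=-(1-\sigma)\,\frac Ha\int_{t_1}^ta\,\epsilon\,dt .
\en
For $\sigma\ll1$ the superluminal model has $n_s=1-2\epsilon-\eta$ and $\feq=\frac{85}{972}(22\epsilon+5\eta)$, both independent of $\sigma$.

Take $\lambda=7$, $B=3.5\times10^{-7}$ and $\sigma=2\times10^{-4}$, with sound-horizon crossing at $x=60$. Then $\tau=15.0$, $\epsilon=0.0214$, $\eta=-0.0127$ and $H_s=8.5\times10^{-6}$. With $c_s\simeq100$ and $H_t^2/H_s^2\simeq1.23$ we find
\[
\PS\simeq2.1\times10^{-9},\qquad n_s\simeq0.970,\qquad r\simeq0.008,\qquad \feq\simeq0.04 .
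\]
A canonical field with the same $\epsilon$ would give $r\simeq0.34$.

\section{Exponential G-inflation}\label{exp}

For $H=\alpha e^{-\beta t}$ put $x=H/\beta=N+1$, where $N$ is now the number of $e$-folds left before $\epsilon=1$. Then $\epsilon=\eta=1/x$. Any model with constant $\rho$, including the monomial one, has $n_s=1-3/(N+1)$. For $N\le60$ this is at most $0.951$, more than $5\sigma$ below the CMB value. Lowering $r$ by a constant factor thus does not rescue this law.

In our models $\rho$ is a free function, and $\rho\propto H^j$ gives
\be
n_s=1-\frac{3-j}{N+1}.
\en
At $N=60$, the values $j=1$ and $j=4/3$ give $n_s=0.967$ and $0.973$.

In the superluminal model, $j=1$ corresponds to $\es=\sigma_0x$ with a small constant $\sigma_0$. Equations (\ref{beq}) and (\ref{two}) then have the exact solution
\be
b=\sigma_0x-I(x),\qquad c_s^2=\frac{2I(x)}{\sigma_0x}-1,\qquad I(x)=\int_0^\infty\frac{e^{-xp}\,dp}{(1+p)^2}.
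\en
Since $1/(x+2)<I<1$, we have $-1<b<0$ and $\es<\epsilon$ whenever $\sigma_0x(x+2)<1$. Here $\eta_s=-\epsilon$ and $\eta_c\simeq\epsilon$, so Eq.~(\ref{fS}) gives $\feq=595/[243(N+1)]$.

For $N=60$ and $\sigma_0=5.2\times10^{-8}$ we have $c_s\simeq100$ and $H_t^2/H_s^2\simeq1.16$. The amplitude fixes $\beta\simeq1.2\times10^{-7}$, and
\[
n_s\simeq0.967,\qquad r\simeq0.006,\qquad \feq\simeq0.04 .
\]
In the luminal model, $j=1$ means a constant $\es=r/16$. The same $n_s$ and $r$ then come with $\feq\simeq-17$.

\section{Conclusions}\label{con}

We have determined how far G-inflation can lower $r$ on a given slow-roll background without generating NG. For $c_s\le1$ the answer is the bound (\ref{bound}), whose exponents are optimal. The luminal model attains it with $|f_{NL}|\propto\rho^{-1}$, compared with $\rho^{-2}$ in Refs.~\cite{TK,HVO} and $\rho^{-4/3}$ in Ref.~\cite{PSTV}.

For $c_s>1$ there is no such bound. The Lagrangian (\ref{model}) gives any $\rho$ in $(0,1)$ with a bispectrum of slow-roll size. The intermediate, logamediate and exponential laws are exact attractors of this Lagrangian, fit the measured $n_s$, and admit a stable exit.

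These results have limitations. The homogeneous slices are spacelike for the sound cone, so the superluminal background has no closed signal curves \cite{BMV}. However, superluminality is expected to obstruct a conventional Lorentz-invariant ultraviolet completion \cite{Adams}. Equation (\ref{bound}) shows that it is unavoidable in this class if NG is to stay bounded as $\rho\to0$.

The coefficient functions in Eq.~(\ref{model}) are tuned, and we have not studied their radiative stability. The limit $r\to0$ is a tree-level statement. The ratio $H^2/(8\pi^2q_s)=\PS c_s^3$, which is about $2\times10^{-3}$ in our examples, grows in that limit, and loops may eventually restrict $c_s$. Finally, the mixing with gravity is included for the spectrum and the bispectrum, whereas the higher correlators have been bounded only in the decoupling limit.

\end{document}
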